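\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DP}{\mathcal{D}^{\Psi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{The Exact Integrability Threshold for Reflected Backward Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study backward stochastic differential equations (BSDEs) reflected on a c\`adl\`ag barrier, when the dependence of the generator on $z$ is controlled by an arbitrary concave modulus $h$. We prove existence and uniqueness for data which are integrable with respect to
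$\Psi_t(x)=x\exp\big((2t\int_1^{x\vee1}h(r)^2r^{-3}dr)^{1/2}\big)$.
This condition is exact: every law on $[0,\infty[$ which does not integrate $\Psi_T$ is the law of a terminal value for which the equation with generator $h(|z|)$ and barrier $0$ has no solution. As an application, the equation is well posed for $L^1$ data if and only if $\int_1^\infty h(r)^2r^{-3}dr<\infty$. The results also apply without reflection, where they answer a question of Fan, Hu and Tang.
\end{abstract}

\section{Introduction}

Nonlinear BSDEs go back to Pardoux and Peng (1990, \cite{PP}), and their reflected version to El Karoui et al.\ (1997, \cite{EKPPQ}). Given a terminal value $\xi$, a generator $f$ and a barrier $L$, one looks for processes $(Y,Z,K)$, adapted to a Brownian motion $B$, such that $K$ is non-decreasing and
\begin{equation}\label{RBSDE}
\begin{aligned}
&Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+K_T-K_t-\int_t^TZ_sdB_s,\quad t\le T,\\
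&Y\ge L,\qquad \int_{]0,T]}(Y_{s-}-L_{s-})dK_s=0.
\end{aligned}
\end{equation}
In \cite{EKPPQ} the generator is Lipschitz, the barrier is continuous and the data are square integrable. Hamad\`ene and Popier (2008, \cite{HP}) showed that existence and uniqueness persist when $\xi$, $\int_0^T|f(t,0,0)|dt$ and $\sup_tL_t^+$ are in $L^p$ for some $p\in]1,2[$.
\medskip

Later work has gone below $L^p$ in two ways. The first is to take $L^1$ data and to restrict the growth of $f$ in $z$. Following Briand et al.\ \cite{BDHPS}, reflected equations with a growth $|z|^\alpha$, $\alpha<1$, were solved by Rozkosz and S{\l}omi\'nski \cite{RS}, Klimsiak \cite{K1,K2} and Fan \cite{Fan17}. Without reflection, Fan, Hu and Tang reached the growth $|z|/(\ln|z|)^\lambda$ with $\lambda>1/2$ in \cite{FHT1}, and its iterated-logarithmic refinements in \cite{FHT2}. They leave open whether $\lambda\in]0,1/2]$ is admissible \cite[Remark 2.3]{FHT2}.

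The second way is to keep a linear growth $\ka|z|$ and to ask slightly more than $L^1$. For equations without reflection, Hu and Tang \cite{HT} found that the integrability of $|\xi|\exp(\mu\sqrt{2\ln(1+|\xi|)})$ gives existence if $\mu>\ka\sqrt T$, and does not if $\mu<\ka\sqrt T$. Uniqueness is proved in \cite{BHT} (see also \cite{OKP}), and Fan and Hu \cite{FH} settled the case $\mu=\ka\sqrt T$. The survey \cite{FHT3} observes that this last function cannot be divided by an iterated logarithm, and gives sufficient conditions for a logarithmic scale of generators. Finally, Ren, Touzi and Yang \cite{RTY} solve (\ref{RBSDE}) for Lipschitz $f$ when the data are uniformly integrable under all the Girsanov transforms of $\Prb$ with drift bounded by $\ka$. Their condition is not determined by the laws of the data.
\medskip

These results concern particular growth rates. Our purpose is to find the exact threshold for every concave rate. Let $h$ be a concave modulus which controls $f$ in $z$, and set
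\begin{equation}\label{defPsi}
H(x)=\int_1^{x\vee1}\frac{h(r)^2}{r^3}dr,\qquad \Psi_t(x)=x\exp\Big(\sqrt{2tH(x)}\Big),\qquad t,x\ge0.
\end{equation}
We obtain three results.
\begin{itemize}
\item If $\Psi_T(|\xi|)$ is integrable, the free term of $f$ satisfies the same condition and $(\Psi_t(L_t^+))_{t\le T}$ is of class (D), then (\ref{RBSDE}) has exactly one solution such that $(\Psi_t(|Y_t|))_{t\le T}$ is of class (D) (Theorem \ref{main}). The barrier may jump, and $f$ may have a general growth in $y$ under a one-sided Osgood condition. This contains the existence and uniqueness theorem of \cite{HP}.
\item No weaker condition on the law of $\xi$ is sufficient. The equation with generator $h(|z|)$ and barrier $0$ is solvable for all terminal values with a given law $\mu$ on $[0,\infty[$ if and only if $\int\Psi_Td\mu<\infty$. The same obstruction appears for the barrier at each time $t$, with $\Psi_t$ (Theorem \ref{nonex} and Corollary \ref{law}).
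\item Existence for $L^1$ data and uniqueness in class (D) are each equivalent to $H(\infty)<\infty$ (Theorem \ref{L1}). In particular the question of \cite{FHT2} has a negative answer (Corollary \ref{answer}).
\end{itemize}
For example, if $h(r)=cr/(\ln r)^\lambda$ for large $r$, then for large $x$ and up to bounded factors,
$$
\Psi_T(x)\asymp\begin{cases}
x\exp\Big(c\sqrt{\tfrac{2T}{1-2\lambda}}\,(\ln x)^{\frac12-\lambda}\Big)&\text{if }0\le\lambda<\frac12,\\[1mm]
x\exp\big(c\sqrt{2T\ln\ln x}\big)&\text{if }\lambda=\frac12,\\[1mm]
x&\text{if }\lambda>\frac12.
\end{cases}
$$
For $\lambda=0$ this is the function of \cite{HT,FH}. For Lipschitz generators our existence statement is therefore close to what \cite{FH} and \cite{RTY} give together, and the main novelty in that case is the converse. To our knowledge the function (\ref{defPsi}) for general $h$, its optimality and the $L^1$ criterion are new even without reflection.

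The sufficiency proof uses the test function method of \cite{FH,FHT1} and the localization of Briand and Hu \cite{BH}. The new point is to prescribe the \emph{derivative} of the test function, which gives the exact constant with no regularity on $h$ beyond concavity. The necessity proof rests on an explicit diffusion which solves the equation forward in time.
\medskip

Section 2 gives the setting, the a priori estimates and uniqueness. Existence is proved in Section 3. Section 4 is devoted to optimality and to the case of $L^1$ data.

\section{Notations, assumptions and preliminary estimates}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ on a complete probability space $(\Omega,\F,\Prb)$, with augmented natural filtration $(\F_t)_{t\le T}$. Stopping times take their values in $[0,T]$, and RCLL means right continuous with left limits. A process $X$ is of class (D) if the variables $X_\tau$, where $\tau$ runs over the stopping times, are uniformly integrable. The letter $C$ denotes a constant whose value may vary.

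Throughout the paper $h:[0,\infty[\to[0,\infty[$ is continuous, concave and non-decreasing, with $h(0)=0$ and $\ka:=h(1)>0$. Then $h$ is subadditive and $h(r)/r$ is non-increasing. Distinguishing $r\le x$ and $r>x$, we get
\begin{equation}\label{hlin}
h(r)\le h(x)+\frac{h(x)}{x}\,r,\qquad x>0,\ r\ge0.
\end{equation}
Since $h(r)\le\ka r$ for $r\ge1$, we also have
\begin{equation}\label{Hincr}
0\le H(\lambda x)-H(x)\le\ka^2\ln\lambda,\qquad x\ge0,\ \lambda\ge1.
\end{equation}
The function $\Psi_t(x)$ is continuous and non-decreasing in both variables. By (\ref{Hincr}), for $t\le T$ and $p>1$,
\begin{equation}\label{doubling}
\Psi_t(2x)\le C\Psi_t(x),\qquad x\le\Psi_t(x)\le C_p(1+x^p).
\end{equation}
We use two spaces of real adapted RCLL processes:

$(i)$ for $p>0$, $\mathcal S^p$ consists of those $X$ for which $\E\sup_{t\le T}|X_t|^p<\infty$;

$(ii)$ $\DP$ consists of those $X$ for which $(\Psi_t(|X_t|))_{t\le T}$ is of class (D).

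\noindent By (\ref{doubling}), $\DP$ is a vector space which contains $\mathcal S^p$ for all $p>1$. It coincides with class (D) when $H(\infty)<\infty$.
\medskip

The data are a real $\F_T$-measurable variable $\xi$, a real adapted RCLL process $L$, and a function $f:[0,T]\times\Omega\times\R\times\R^d\to\R$ which is progressively measurable in $(t,\omega)$ and continuous in $(y,z)$. We consider the following assumptions.
\begin{enumerate}
\item[(H1)] $\E\Psi_T(|\xi|)<\infty$.
\item[(H2)] \begin{enumerate}
\item[(i)] There are a constant $\beta\ge0$ and a progressive process $g\ge0$ such that, with $\Gamma_t:=\int_0^tg_sds$, we have $\E\Psi_T(\Gamma_T)<\infty$ and
$$\sgn(y)f(t,y,z)\le g_t+\beta|y|+h(|z|)\qquad\text{for }y\neq0.$$
\item[(ii)] For each integer $k$ there are a constant $c_k$ and a progressive process $G^k\ge0$, with $\int_0^TG^k_tdt<\infty$ a.s., such that $|f(t,y,z)|\le G_t^k+c_k|z|$ for $|y|\le k$.
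\end{enumerate}
\item[(H3)] $L_T\le\xi$ and $L^+\in\DP$.
\item[(H4)] There are a constant $\gamma\ge1$ and a continuous concave non-decreasing function $\rho$ on $[0,\infty[$, with $\rho(0)=0$, $\rho>0$ elsewhere and $\int_{0+}du/\rho(u)=\infty$, such that
$$f(t,y,z)-f(t,y',z')\le\rho(y-y')+\gamma h(|z-z'|)\qquad\text{for }y>y'.$$
\end{enumerate}
Assumption (H4) is needed only for uniqueness, and $\gamma$ has no influence on the required integrability. The assumptions of \cite{HP} imply (H1)--(H4) with $h(r)=\ka r$ and $g_t=|f(t,0,0)|$. The generator $h(|z|)$ satisfies (H2) and (H4).

\begin{defin}
A \emph{solution} associated with $(f,\xi,L)$ is a triple $(Y,Z,K)$ such that:
\begin{enumerate}
\item $Y$ and $K$ are adapted and RCLL, $K$ is non-decreasing and $K_0=0$;
\item $Z$ is progressive and $\int_0^T(|Z_s|^2+|f(s,Y_s,Z_s)|)ds<\infty$ a.s.;
\item (\ref{RBSDE}) holds a.s.
\end{enumerate}
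It is a \emph{$\Psi$-solution} if moreover $Y\in\DP$.
\end{defin}

We first control $Z$ and $K$ by $Y$. The argument is that of \cite[Lemma 1]{HP}, which works for every positive exponent.

\begin{lem}\label{estZ}
Assume that $|f(t,y,z)|\le g_t+\beta|y|+h(|z|)$. Let $(Y,Z,K)$ be a solution and $\Lambda=1+\Gamma_T+\sup_t|Y_t|$. Then for every $q>0$,
$$\E\Big[\Big(\int_0^T|Z_s|^2ds\Big)^{q/2}+K_T^q\Big]\le C\,\E\Lambda^q,$$
where $C$ depends only on $q,\beta,\ka,T$.
\end{lem}
\begin{proof}
Let $\nu$ be a stopping time such that $I=(\int_0^\nu|Z_s|^2ds)^{1/2}$ is bounded. As $h(r)\le\ka(1+r)$, the equation gives
$$\int_0^\nu|f(s,Y_s,Z_s)|ds+K_\nu\le C(\Lambda+I)+\Big|\int_0^\nu Z_sdB_s\Big|.$$
It\^o's formula for $Y^2$ then yields
$$I^2\le C\Lambda\Big(\Lambda+I+\Big|\int_0^\nu Z_sdB_s\Big|\Big)+2\Big|\int_0^\nu Y_sZ_sdB_s\Big|.$$
Raise this to the power $q/2$. By the Burkholder--Davis--Gundy (BDG) and Cauchy--Schwarz inequalities, $\E I^q\le C\E\Lambda^q+C(\E\Lambda^q\,\E I^q)^{1/2}$. Hence $\E I^q\le C\E\Lambda^q$, and the first display gives the same bound for $\E K_\nu^q$. It remains to let $\nu$ increase to $T$ along a stationary sequence.
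\end{proof}

The estimate of $Y$ relies on the following test function.

\begin{lem}\label{test}
Let $\beta\ge0$. There is a function $\varphi$, of class $C^{1,2}$ on $]0,T]\times]1,\infty[$ and increasing in $x$, such that for $t\in]0,T]$, $x\ge2$ and $r\ge0$,
\begin{gather}
C^{-1}\Psi_t(x)\le\varphi(t,x)\le C\Psi_t(x),\label{equiv}\\
\partial_t\varphi+\tfrac12r^2\partial_{xx}\varphi-(\beta x+h(r))\partial_x\varphi\ge0.\label{super}
\end{gather}
The constant $C$ depends only on $\beta,\ka,T$.
\end{lem}
\begin{proof}
Put $w(t,x)=\sqrt{2tH(x)}$ and
$$F(t,x)=\int_0^xe^{w(t,u)}du=x\int_0^\infty e^{-s}e^{w(t,xe^{-s})}ds.$$
This function is $C^{1,2}$ for $t>0$, $x>1$. Fix $t\in]0,T]$ and $x\ge2$. Write $w=w(t,x)>0$ and $\delta(s)=w-w(t,xe^{-s})\in[0,w]$. By (\ref{Hincr}),
$$\delta(s)^2\le w\delta(s)\le w^2-w(t,xe^{-s})^2\le2\ka^2ts,$$
and therefore
\begin{equation}\label{delta}
\int_0^\infty e^{-s}w\delta(s)ds\le2\ka^2t,\qquad\int_0^\infty e^{-s}\delta(s)ds\le\ka\sqrt{2t}.
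\end{equation}
Jensen's inequality now gives
\begin{equation}\label{Fequiv}
e^{-\ka\sqrt{2T}}xe^w\le F(t,x)\le xe^w.
\end{equation}
The function $v\mapsto ve^v$ is convex on $[0,\infty[$, so $(w-\delta)e^{w-\delta}\ge e^w(w-(1+w)\delta)$. Together with (\ref{delta}) this yields
\begin{equation}\label{Ft}
\partial_tF=\frac{x}{2t}\int_0^\infty e^{-s}(w-\delta(s))e^{w-\delta(s)}ds\ge xe^w\Big(\frac{w}{2t}-\ka^2-\frac{\ka}{\sqrt{2t}}\Big).
\end{equation}
Next let $\eps=h(x)/x\in]0,\ka]$. We have $\partial_xF=e^w$ and $\partial_{xx}F=e^wt\eps^2/(xw)$, while $h(r)\le\ka x+\eps r$ by (\ref{hlin}). Minimizing a quadratic polynomial in $\eps r$, we obtain
\begin{equation}\label{Fxx}
\tfrac12r^2\partial_{xx}F-h(r)\partial_xF\ge e^w\Big(\frac{t(\eps r)^2}{2xw}-\eps r-\ka x\Big)\ge-xe^w\Big(\frac{w}{2t}+\ka\Big).
\end{equation}
The terms $w/(2t)$ cancel when we add (\ref{Ft}) and (\ref{Fxx}). By (\ref{Fequiv}),
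$$\partial_tF+\tfrac12r^2\partial_{xx}F-(\beta x+h(r))\partial_xF\ge-c(t)F,\qquad c(t):=e^{\ka\sqrt{2T}}\Big(\beta+\ka+\ka^2+\frac{\ka}{\sqrt{2t}}\Big).$$
Since $c$ is integrable on $[0,T]$, the function $\varphi(t,x)=F(t,x)\exp(\int_0^tc(s)ds)$ has the required properties.
\end{proof}

The next lemma will be applied to $Y$, to $-Y$ and to the difference of two solutions.

\begin{lem}\label{estY}
Consider a semimartingale
$$U_t=U_0-\int_0^tb_sds+A_t-K_t+\int_0^tV_sdB_s,$$
where $A$ and $K$ are adapted, RCLL, non-decreasing and null at $0$. Let $\beta\ge0$, let $g\ge0$ be progressive, $\Gamma_t=\int_0^tg_sds$, and let $S\ge0$ be adapted and RCLL. Assume that:
\begin{enumerate}
\item[(a)] $U^+\in\DP$, $U_T\le S_T$ and $\int_{]0,T]}\ind_{\{U_{s-}>S_{s-}\}}dK_s=0$;
\item[(b)] $b_s\le g_s+\beta U_s+h(|V_s|)$ on $\{U_s>0\}$;
\item[(c)] $(M_t)_{t\le T}$ is an RCLL martingale with $M_t\ge\Psi_t(3+S_t+\Gamma_t)$ for all $t$.
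\end{enumerate}
Then $\Psi_t(U_t^+)\le C_0M_t$ for all $t\le T$, where $C_0\ge1$ depends only on $\beta,\ka,T$.
\end{lem}
\begin{proof}
Fix $t>0$ and let $\tau=\inf\{s\ge t:U_s\le S_s+1\}$. Then $\tau\le T$, and $U_\tau\le S_\tau+1$ by right continuity. For $s\in]t,\tau]$ we have $U_{s-}\ge S_{s-}+1$, so $K$ is constant on $[t,\tau]$. Thus on $\{\tau>t\}$ the jumps of $U$ in $]t,\tau]$ are non-negative and $U\ge1$ on $[t,\tau]$. Consequently the process $R=2+U^++\Gamma$ satisfies
$$dR_s=(g_s-b_s)ds+dA_s+V_sdB_s\quad\text{on }]t,\tau],$$
with $g_s-b_s\ge-\beta R_s-h(|V_s|)$.

Apply It\^o's formula to $\varphi(s,R_s)$. The continuous part of $A$ and the jumps give non-negative contributions because $\varphi$ is increasing in $x$. The $ds$ term is non-negative by (\ref{super}). Hence
$$\varphi(t,R_t)\le\E[\varphi(\tau_n,R_{\tau_n})|\F_t],\qquad\tau_n:=\tau\wedge\inf\Big\{s\ge t:\int_t^s|\partial_x\varphi(u,R_u)V_u|^2du\ge n\Big\}.$$
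Almost surely $\tau_n=\tau$ for large $n$. Moreover $R\in\DP$ by (a) and (c), so the variables $\varphi(\tau_n,R_{\tau_n})$ are uniformly integrable by (\ref{equiv}). Letting $n\to\infty$ and using (\ref{equiv}) again,
$$\Psi_t(U_t^+)\le\Psi_t(R_t)\le C^2\,\E[\Psi_\tau(3+S_\tau+\Gamma_\tau)|\F_t]\le C^2M_t.$$
By right continuity this holds a.s.\ for all $t\in[0,T]$ simultaneously.
\end{proof}

We can now compare solutions. As in \cite{Fan16,FHT2}, we first show that the positive part of the difference is bounded, and then that it vanishes. The subdivision of time in the last step comes from \cite{BHT,FH}.

\begin{thm}\label{comp}
Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions associated with $(f,\xi,L)$ and $(f',\xi',L')$. Assume that $f$ satisfies (H4), that $f\le f'$, $\xi\le\xi'$, $L\le L'$, and that $(Y-Y')^+\in\DP$. Then $Y\le Y'$. In particular, under (H4) there is at most one $\Psi$-solution.
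\end{thm}
\begin{proof}
Let $U=Y-Y'$, $V=Z-Z'$ and $b_s=f(s,Y_s,Z_s)-f'(s,Y'_s,Z'_s)$. Then $U_T\le0$,
$$dU_s=-b_sds+dK'_s-dK_s+V_sdB_s,\qquad b_s\le\rho(U_s)+\gamma h(|V_s|)\ \text{ on }\{U_s>0\}.$$
If $U_{s-}>0$, then $Y_{s-}>Y'_{s-}\ge L_{s-}$. So $dK$ does not charge $\{U_{s-}>0\}$.

Assume first that $\gamma=1$. Since $\rho(u)\le\rho(1)(1+u)$, Lemma \ref{estY} applies with $A=K'$, $S=0$, $g=\beta=\rho(1)$ and a constant $M$. Thus $U^+$ is bounded, and
$$u(t):=\Big\|\sup_{t\le s\le T}U_s^+\Big\|_{L^\infty}$$
is a finite non-increasing function.

Fix $t$ and $\eps>0$. Let $\alpha_s=\frac{h(\eps)}{\eps}\frac{V_s}{|V_s|}\ind_{\{V_s\ne0\}}$. This process is bounded, so by Girsanov's theorem $\tilde B=B-\int_0^\cdot\alpha_sds$ is a Brownian motion under a probability $\mathbb Q$ equivalent to $\Prb$. By (\ref{hlin}), $h(|V_s|)\le h(\eps)+\langle\alpha_s,V_s\rangle$. Let $\tau=\inf\{s\ge t:U_s\le\eps\}$. As $K$ is constant on $[t,\tau]$, every stopping time $\nu\in[t,\tau]$ satisfies
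$$U_t\le U_\nu^++Th(\eps)+\int_t^T\rho(u(s))ds-\int_t^\nu V_sd\tilde B_s.$$
Take conditional expectations under $\mathbb Q$ along a stationary localizing sequence $\nu\uparrow\tau$. Bounded convergence gives $U_t\le\eps+Th(\eps)+\int_t^T\rho(u(s))ds$ a.s. Letting $\eps\to0$ and using the right continuity of $U$, we get $u(t)\le\int_t^T\rho(u(s))ds$ for all $t$. Osgood's lemma gives $u=0$.

Now let $\gamma>1$. The function (\ref{defPsi}) built on $\gamma h$ is $\Psi_{\gamma^2t}$. Put $t_j=(1-\gamma^{-2})^jT$. For $t\in[t_{j+1},t_j]$ we have $\gamma^2(t-t_{j+1})\le t$, so $\Psi_{\gamma^2(t-t_{j+1})}(U_t^+)$ is of class (D) on this interval. Lemma \ref{estY} and the argument above only use that $B$ is an $(\F_t)$-Brownian motion. They therefore apply on $[t_{j+1},t_j]$, with time origin $t_{j+1}$ and with $\gamma h$ in place of $h$. By induction on $j$ we get $U\le0$ on $]0,T]$, and then at $0$ by right continuity.

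Finally, two $\Psi$-solutions with the same data have the same component $Y$. Then $\int_0^\cdot(Z_s-Z'_s)dB_s$ has finite variation, so $Z=Z'$ a.e.\ and $K=K'$.
\end{proof}

\section{Existence via the Snell Envelope and Truncation}

We use two classical results.
\begin{enumerate}
\item[(R1)] The Snell envelope of a non-negative adapted RCLL process of class (D) is an RCLL supermartingale of class (D) \cite[Appendix I]{DM}. By the Doob--Meyer decomposition, such a process is thus dominated by a martingale $(M_t)_{t\le T}$, which is continuous in the Brownian filtration.
\item[(R2)] If $f$ is uniformly Lipschitz in $(y,z)$, $L$ is RCLL with $L_T\le\xi$, and
$\E[\xi^2+\int_0^Tf(t,0,0)^2dt+\sup_t(L_t^+)^2]<\infty$, then (\ref{RBSDE}) has a solution with $Y\in\mathcal S^2$ \cite{Ham,LX}.
\end{enumerate}
For given data we set
$$S_t=L_t^+\ind_{\{t<T\}}+|\xi|\ind_{\{t=T\}}.$$

\begin{prop}\label{apriori}
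Under (H1), (H2)(i) and (H3), there is a continuous martingale $M$ such that $M_t\ge\Psi_t(3+S_t+\Gamma_t)$ for all $t\le T$. For any such $M$, every $\Psi$-solution satisfies
\begin{equation}\label{bound}
|Y_t|\le\Psi_t(|Y_t|)\le C_0M_t,\qquad t\le T.
\end{equation}
\end{prop}
\begin{proof}
The process $3+S+\Gamma$ belongs to $\DP$, so $M$ is given by (R1). Apply Lemma \ref{estY} to $U=Y$, with the pair $(0,K)$ in the role of $(A,K)$, and then to $U=-Y$, with the pair $(K,0)$.
\end{proof}

A pathwise bound such as (\ref{bound}) is enough to pass to the limit in the equation. The next lemma is a reflected version of the localization of \cite{BH}.

\begin{lem}\label{stab}
Let $(Y^n,Z^n,K^n)$ be solutions associated with $(f^n,\xi^n,L^n)$, where the $f^n$ satisfy (H2)(ii) with the same $G^k$ and $c_k$. Assume that almost surely:
\begin{enumerate}
\item[(a)] $Y_t^n\to Y_t$ and $|Y_t^n|\le X_t$ for all $t$, where $X$ is continuous and adapted;
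\item[(b)] $\sup_t|L_t^n-L_t|\to0$, and $f^n(t,\cdot,\cdot)\to f(t,\cdot,\cdot)$ locally uniformly for every $t$.
\end{enumerate}
Then there exist $Z$ and $K$ such that $(Y,Z,K)$ is a solution associated with $(f,Y_T,L)$.
\end{lem}
\begin{proof}
Recall that $X_0$ is deterministic. For integers $k>X_0$ and $l\ge1$, let
$$\tau=T\wedge\inf\Big\{t:X_t\ge k\text{ or }\int_0^tG_s^kds\ge l\Big\}.$$
Then $|Y^n|\le k$ on $[0,\tau]$, and $\Prb(\tau<T)$ is arbitrarily small if $k$ and then $l$ are large. The constants below depend on $k$ and $l$, but not on $n$.

Let $\nu\le\tau$ be a stopping time such that $J:=\E\int_0^\nu|Z_s^n|^2ds<\infty$. The equation gives $\E(K_\nu^n)^2\le C(1+J)$. By It\^o's formula for $(Y^n)^2$,
$$J\le k^2+2k\,\E\Big[l+c_k\int_0^\nu|Z_s^n|ds+K_\nu^n\Big]\le C(1+\sqrt J).$$
Letting $\nu$ increase to $\tau$ along a stationary sequence, we obtain
\begin{equation}\label{L2}
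\sup_n\E\Big[\int_0^\tau|Z_s^n|^2ds+(K_\tau^n)^2\Big]<\infty.
\end{equation}

Write $\bar Y=Y^n-Y^m$, $\bar Z=Z^n-Z^m$ and $\eps_{n,m}=2k\wedge\sup_t|L_t^n-L_t^m|$. The second line of (\ref{RBSDE}) implies $\bar Y_{s-}d(K^n-K^m)_s\le\eps_{n,m}\,d(K^n+K^m)_s$ on $]0,\tau]$. So for $t\le\tau$, by It\^o's formula,
$$|\bar Y_t|^2+\int_t^\tau|\bar Z_s|^2ds\le\Theta_{n,m}-2\int_t^\tau\bar Y_s\bar Z_sdB_s,$$
where
$$\Theta_{n,m}=|\bar Y_\tau|^2+2\int_0^\tau|\bar Y_s|\big(2G_s^k+c_k|Z_s^n|+c_k|Z_s^m|\big)ds+2\eps_{n,m}(K_\tau^n+K_\tau^m).$$
By (\ref{L2}), the Cauchy--Schwarz inequality and dominated convergence, $\E\Theta_{n,m}\to0$ as $n,m\to\infty$. Hence $\E\int_0^\tau|\bar Z_s|^2ds\to0$. Since $|\bar Y|\le2k$ on $[0,\tau]$, the BDG inequality then gives $\E\sup_{t\le\tau}|\bar Y_t|^2\to0$.

As $\Prb(\tau<T)$ is arbitrarily small, there are a progressive process $Z$ and a subsequence along which, a.s., $Z^n\to Z$ in $L^2(0,T)$, while $Y^n\to Y$ and $\int_0^\cdot Z^ndB\to\int_0^\cdot ZdB$ uniformly on $[0,T]$. Fix such an $\omega$ and an integer $k\ge\sup_tX_t(\omega)$. The functions $f^n(s,Y_s^n,Z_s^n)$ converge in measure on $[0,T]$ to $f(s,Y_s,Z_s)$. They are dominated by the uniformly integrable family $G^k+c_k|Z^n|$, so they converge in $L^1(0,T)$. Therefore $K^n$ converges uniformly to a non-decreasing RCLL process $K$, the first line of (\ref{RBSDE}) holds, and $Y\ge L$.

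Finally let $\psi_s=Y_{s-}-L_{s-}$. This function is a uniform limit of left continuous step functions, so $\int\psi\,dK^n\to\int\psi\,dK$. On the other hand,
$$0\le\int_{]0,T]}\psi_sdK_s^n\le K_T^n\sup_t\big(|Y_t^n-Y_t|+|L_t^n-L_t|\big)\to0.$$
Thus $\int\psi\,dK=0$.
\end{proof}

Here is the existence and uniqueness theorem.

\begin{thm}\label{main}
Under (H1)--(H3), the reflected BSDE associated with $(f,\xi,L)$ has a $\Psi$-solution $(Y,Z,K)$. If (H4) holds as well, it is the only one. Moreover:
\begin{enumerate}
\item[(i)] $Y$ satisfies (\ref{bound}) and belongs to $\mathcal S^q$ for all $q\in]0,1[$;
\item[(ii)] if $|f(t,y,z)|\le g_t+\beta|y|+h(|z|)$, then $(\int_0^T|Z_s|^2ds)^{1/2}$ and $K_T$ are in $L^q$ for all $q\in]0,1[$;
\item[(iii)] if $L$ is continuous, so are $Y$ and $K$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: bounded data.} Suppose that $f$, $\xi$ and $L^+$ are bounded. As in \cite{LSM,Mat}, let
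$$f_j(t,y,z)=\inf_{(y',z')\in\mathbb Q^{1+d}}\{f(t,y',z')+j|y-y'|+j|z-z'|\}.$$
These generators are Lipschitz, are bounded by $\sup|f|$, and increase to $f$ locally uniformly in $(y,z)$. Let $Y^j\in\mathcal S^2$ be given by (R2) for $(f_j,\xi,L)$. By Theorem \ref{comp}, used with the modulus $r\mapsto r$, the sequence $(Y^j)$ is non-decreasing. By Proposition \ref{apriori}, used with constant $g$ and $M$, it is uniformly bounded. Lemma \ref{stab} shows that its limit, denoted by $Y[f,\xi,L]$, is the first component of a solution. This limit is bounded. It is a non-decreasing function of $(f,\xi,L)$, because each $Y^j$ is, again by Theorem \ref{comp}.

\emph{Step 2: general data.} For $n,m\ge1$ let
$$Y^{n,m}=Y\big[(f\wedge n)\vee(-m),\ (\xi\wedge n)\vee(-m),\ L\wedge n\big].$$
This family is non-decreasing in $n$ and non-increasing in $m$. The truncated generators satisfy (H2) with the same $g,\beta,G^k,c_k$ as $f$. The truncated data satisfy (H1) and (H3), and truncation does not increase the process $S$. So if $M$ is the martingale of Proposition \ref{apriori} for the original data, then every $Y^{n,m}$ satisfies (\ref{bound}).

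Apply Lemma \ref{stab} with $X=C_0M$. It shows that $\sup_nY^{n,m}$ is the first component of a solution associated with $(f\vee(-m),\xi\vee(-m),L)$. A second application shows that $Y=\inf_m\sup_nY^{n,m}$ is the first component of a solution associated with $(f,\xi,L)$. The bound (\ref{bound}) passes to the limit, so $Y\in\DP$. Uniqueness follows from Theorem \ref{comp}.

\emph{Step 3: regularity.} Doob's weak $L^1$ inequality gives $M\in\mathcal S^q$ for $q<1$, whence (i). Then (ii) follows from Lemma \ref{estZ}. If $L$ is continuous and $K$ jumps at $t$, then $Y_t<Y_{t-}=L_{t-}=L_t$, which is impossible. This proves (iii).
\end{proof}

\begin{rem}[$L^p$ data]
Suppose that $\xi$, $\Gamma_T$ and $\sup_tL_t^+$ are in $L^p$ with $p>1$, and let $q\in]1,p[$. The function $e^{ct}x^q$ satisfies (\ref{super}) for $c=q(\beta+\ka)+q\ka^2/(2q-2)$. The proof of Lemma \ref{estY}, run with this function on the bounded processes $\pm Y^{n,m}$, gives
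$$|Y_t|^q\le C\,\E\big[(3+\sup_sS_s+\Gamma_T)^q\,\big|\,\F_t\big].$$
So $Y\in\mathcal S^p$ by Doob's inequality. For Lipschitz $f$, Lemma \ref{estZ} then gives the $L^p$ bounds on $Z$ and $K$. Thus we recover the theorem of \cite{HP}, with uniqueness in the larger class $\DP$.
\end{rem}

\begin{rem}[Equations without reflection]
Assume (H1) and (H2), and choose $M$ as in Proposition \ref{apriori} for $S_t=|\xi|\ind_{\{t=T\}}$. The barrier $L=-1-C_0M$ satisfies (H3), and (\ref{bound}) gives $Y\ge L+1$, so that $K=0$. Hence the existence statement holds for ordinary BSDEs. So does uniqueness, since the proof of Theorem \ref{comp} applies with $K=K'=0$.
\end{rem}

\begin{rem}
In \cite{RS,K1,K2,Fan17}, uniqueness for $L^1$ data is obtained from a growth $|z|^\alpha$ combined with a modulus of continuity which may be linear. That condition and (H4) do not imply each other. Also, the barriers of \cite{K2} need not be RCLL.
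\end{rem}

\section{Optimality via a Forward Equation}

We now study the generator $h(|z|)$. The next lemma produces solutions which start from a prescribed value $y$ and end in $\{0,N\}$, the value $N$ being reached with a very small probability. We denote by $W$ the first coordinate of $B$ and by $e_1$ the first basis vector of $\R^d$.

\begin{lem}\label{steer}
Assume that $H(\infty)=\infty$. For every $y\ge1$ there is $N_0(y)\ge2y$ with the following property. For all $N\ge N_0(y)$ and $0\le t_0<t_1\le T$, there is a progressive pair $(U,V)$ on $[t_0,t_1]$, independent of $\F_{t_0}$, such that $\int_{t_0}^{t_1}|V_s|^2ds<\infty$ a.s.,
\begin{equation}\label{forward}
U_t=y-\int_{t_0}^th(|V_s|)ds+\int_{t_0}^tV_sdB_s,\qquad0\le U_t\le N,
\end{equation}
and
$$U_{t_1}\in\{0,N\},\qquad\Prb(U_{t_1}=N)\le\frac{9y}{\Psi_{t_1-t_0}(N)}.$$
\end{lem}
\begin{proof}
Since $H(\infty)=\infty$, the function $h$ is unbounded. It is therefore an increasing bijection of $[0,\infty[$. Its inverse is convex and increasing, hence Lipschitz on bounded intervals.

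Choose $a_0\ge2\ka$ such that
\begin{equation}\label{a0}
2\ka^2\big(1+\ln(ay/\ka)\big)\le a\qquad\text{for all }a\ge a_0,
\end{equation}
and then $N_0(y)\ge2y$ such that $2H(N_0(y))\ge Ta_0^2$. For $N\ge N_0(y)$ set
$$a=\sqrt{\frac{2H(N)}{t_1-t_0}}\ge a_0,\qquad w=a(t_1-t_0)=\frac{2H(N)}{a},\qquad t'=t_0\vee\Big(t_1-\frac1a\Big).$$
Note that $\Psi_{t_1-t_0}(N)=Ne^w$. We define $U$ up to its exit time $\tau$ from $]0,N[$. After $\tau$ we take $V=0$ and keep $U$ constant.

\emph{Step 1: the interval $[t_0,t']$.} Let $\sigma(x)=h^{-1}(ax)$, and let $U$ be the strong solution of
$$dU_t=-aU_tdt+\sigma(U_t)dW_t,\qquad U_{t_0}=y,$$
stopped at $\tau$. With $V=\sigma(U)e_1$ before $\tau$ we have $h(|V|)=aU$, so (\ref{forward}) holds. The process $e^{a(t\wedge\tau-t_0)}U_t$ is a bounded non-negative martingale. Hence
\begin{equation}\label{alive}
\E[U_{t'}\ind_{\{\tau>t'\}}]\le ye^{-a(t'-t_0)}\le ye^{1-w}.
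\end{equation}

To bound the probability of reaching $N$, define $\chi$ on $[0,N]$ by
$$\chi(0)=0,\qquad\chi'(x)=\exp\Big(\int_y^{x\vee y}\frac{2au}{\sigma(u)^2}du\Big).$$
This function is $C^1$ and piecewise $C^2$, so It\^o's formula applies. The quantity $\frac12\sigma^2\chi''-ax\chi'$ vanishes for $x>y$ and equals $-ax$ for $x<y$. Thus $\chi(U)$ is a non-negative supermartingale starting from $y$. Since $\chi(N)\ge\frac N2\chi'(N/2)$,
\begin{equation}\label{hit}
N\,\Prb(U_{t'}=N)\le\frac{2y}{\chi'(N/2)}.
\end{equation}

Let $v_0=\sigma(y)$ and $v_1=\sigma(N/2)$. We have $v_0\ge1$ because $h(1)\le ay$, and $v_1\ge N$ because $h(N)\le\ka N\le aN/2$. The substitution $u=h(v)/a$ and an integration by parts give
$$
a\ln\chi'(N/2)=\int_{v_0}^{v_1}\frac{d(h(v)^2)}{v^2}=\Big[\frac{h(v)^2}{v^2}+2H(v)\Big]_{v_0}^{v_1}\ge2H(N)-\ka^2-2H(v_0).
$$
On $[1,v_0]$ we have $h(v)\le\min(\ka v,ay)$, so that
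$$H(v_0)\le\int_1^{ay/\ka}\frac{\ka^2}{v}dv+\int_{ay/\ka}^\infty\frac{a^2y^2}{v^3}dv=\ka^2\ln(ay/\ka)+\frac{\ka^2}{2}.$$
By (\ref{a0}) it follows that $\ln\chi'(N/2)\ge w-1$. Adding (\ref{alive}) and (\ref{hit}), we get
$$\E U_{t'}\le3ye^{1-w}\le9ye^{-w}.$$

\emph{Step 2: the interval $[t',t_1]$.} We force the exit by the device of Dudley \cite{Dud}. On $\{\tau>t'\}$, continue (\ref{forward}) with $V_t=(t_1-t)^{-1/2}e_1$ until $\tau$. The integral $\int_{t'}^{t_1}h((t_1-t)^{-1/2})dt$ is finite, whereas $\int_{t'}^t(t_1-s)^{-1/2}dW_s$ is a.s.\ unbounded as $t\uparrow t_1$. Thus $\tau<t_1$ a.s. It follows that $\int_{t_0}^{t_1}|V_s|^2ds<\infty$ and $U_{t_1}\in\{0,N\}$. Finally $U$ is a bounded local supermartingale, hence a supermartingale, and
$$N\,\Prb(U_{t_1}=N)\le\E U_{t'}\le9ye^{-w}.$$
The whole construction depends only on the increments of $W$ after $t_0$, so it is independent of $\F_{t_0}$.
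\end{proof}

\subsection{Non-existence beyond the threshold}

In the next statement the solution is not subject to any integrability condition.

\begin{thm}\label{nonex}
Let $\theta\in]0,T]$ and let $\mu$ be a probability measure on $[0,\infty[$ with $\int\Psi_\theta\,d\mu=\infty$. There is an $\F_\theta$-measurable variable $\eta$ with law $\mu$ such that, whenever $f(t,y,z)\ge h(|z|)$ and $L\ge0$, no solution of (\ref{RBSDE}) satisfies $Y_\theta\ge\eta$ a.s.

In particular, for such $f$ and $L$ there is no solution if $L_\theta\ge\eta$, or if $\theta=T$ and $\xi\ge\eta$.
\end{thm}
\begin{proof}
For any solution we have $0\le Y_t\le Y_0+\int_0^tZ_sdB_s$, where $Y_0$ is a finite constant. The right-hand side is a non-negative local martingale, so $\E Y_\theta\le Y_0$. If $H(\infty)<\infty$, then $\mu$ has infinite mean and any $\F_\theta$-measurable $\eta$ with law $\mu$ will do. From now on $H(\infty)=\infty$.

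\emph{Step 1: bounded solutions with large initial values.} For $k\ge0$ let $p_k=\mu([2^k,2^{k+1}[)$. By (\ref{doubling}), $\sum_kp_k\Psi_\theta(2^k)=\infty$. So there are pairwise disjoint finite sets of integers $I_1,I_2,\dots$ such that
$$2^k\ge N_0(n)\ \text{ for }k\in I_n,\qquad m_n:=\sum_{k\in I_n}p_k\Psi_\theta(2^k)\ge18n.$$
Choose $\delta_n\in]0,\theta[$ such that $\Psi_{\theta-\delta_n}(2^k)\ge\frac12\Psi_\theta(2^k)$ for all $k\in I_n$. Let $J_n$ be a function of $W_{\delta_n}$ with values in $I_n$ such that $\Prb(J_n=k)=p_k\Psi_\theta(2^k)/m_n$.

Put $(U^n,V^n)=(n,0)$ on $[0,\delta_n[$. On $[\delta_n,\theta]$ and on the event $\{J_n=k\}$, let $(U^n,V^n)$ be the pair of Lemma \ref{steer} with $y=n$ and $N=2^k$. Then $U^n$ is bounded, and $(U^n,V^n,0)$ is a solution on $[0,\theta]$ associated with $(h(|z|),U^n_\theta,0)$. By independence, for $k\in I_n$,
\begin{equation}\label{mass}
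\Prb(U_\theta^n=2^k)\le\frac{p_k\Psi_\theta(2^k)}{m_n}\cdot\frac{18n}{\Psi_\theta(2^k)}\le p_k.
\end{equation}

\emph{Step 2: construction of $\eta$.} Let $\zeta=\sup_nU_\theta^n$. As the sets $I_n$ are disjoint, (\ref{mass}) gives
$$\Prb(\zeta\ge2^j)\le\sum_{k\ge j}p_k=\mu([2^j,\infty[),\qquad j\ge0.$$
So $\zeta$ is a.s.\ finite, with values in $\{0,1,2,4,\dots\}$, and it is stochastically dominated by $\mu$. In terms of quantile functions, $q_\zeta\le q_\mu$.

For each atom $x$ of $\zeta$, the conditional distribution function $F_x$ of $W_\theta$ given $\{\zeta=x\}$ is continuous. Set
$$\Upsilon=\Prb(\zeta<x)+\Prb(\zeta=x)F_x(W_\theta)\quad\text{on }\{\zeta=x\}.$$
Then $\Upsilon$ is $\F_\theta$-measurable and uniform on $]0,1[$, and $\zeta=q_\zeta(\Upsilon)$ a.s. The variable $\eta=q_\mu(\Upsilon)$ has law $\mu$ and satisfies $\eta\ge\zeta$.

\emph{Step 3: conclusion.} Suppose that a solution satisfies $Y_\theta\ge\eta$. Its restriction to $[0,\theta]$ is a solution associated with $(f,Y_\theta,L)$, and $Y_\theta\ge U^n_\theta$. Since $Y\ge0$, the process $(U^n-Y)^+$ is bounded. Theorem \ref{comp} on $[0,\theta]$ gives $Y_0\ge U_0^n=n$ for every $n$, a contradiction.
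\end{proof}

For $\theta<T$ the theorem applies to $\xi=0$ and $L=\eta\ind_{[\theta,\theta'[}$, where $\theta'\in]\theta,T]$ is $\F_\theta$-measurable and as close to $\theta$ as we wish. In this sense the weight $\Psi_t$ in (H3) cannot be lowered at any time. For the terminal value we obtain a complete characterization.

\begin{corol}\label{law}
For a probability measure $\mu$ on $[0,\infty[$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\int\Psi_T\,d\mu<\infty$;
\item[(b)] for every $\xi$ with law $\mu$ and all $f$, $L$ satisfying (H2)--(H4), there is a unique $\Psi$-solution associated with $(f,\xi,L)$;
\item[(c)] for every $\xi$ with law $\mu$, there is a solution associated with $(h(|z|),\xi,0)$.
\end{enumerate}
Consequently, for a Borel function $\Phi:[0,\infty[\to[0,\infty[$, the equation associated with $(h(|z|),\xi,0)$ is solvable for all $\xi\ge0$ with $\E\Phi(\xi)<\infty$ if and only if
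$$\liminf_{x\to\infty}\Phi(x)/\Psi_T(x)>0.$$
\end{corol}
\begin{proof}
Theorem \ref{main} gives (a)$\Rightarrow$(b), (c) is a special case of (b), and Theorem \ref{nonex} gives (c)$\Rightarrow$(a). If the lower limit is positive, then $\E\Phi(\xi)<\infty$ implies (H1). Otherwise choose distinct points $x_j\ge2^j$, $j\ge1$, with $\Phi(x_j)\le2^{-j}\Psi_T(x_j)$. Let $\mu$ give mass $1/\Psi_T(x_j)$ to each $x_j$ and the remaining mass to $0$. Then $\mu$ integrates $\Phi$ but not $\Psi_T$.
\end{proof}

The corollary concerns conditions on the law of $\xi$. A particular terminal value may of course violate (H1) and still admit a solution.

\subsection{The case of integrable data}

\begin{thm}\label{L1}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\displaystyle\int_1^\infty h(r)^2r^{-3}dr<\infty$;
\item[(b)] for every non-negative $\xi\in L^1$, there is a solution associated with $(h(|z|),\xi,0)$;
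\item[(c)] the only solution associated with $(h(|z|),0,0)$ for which $Y$ is of class (D) is the null solution.
\end{enumerate}
In that case Theorem \ref{main} holds for $\xi,\Gamma_T\in L^1$ and $L^+$ of class (D), with uniqueness in class (D).
\end{thm}
\begin{proof}
Under (a) we have $x\le\Psi_t(x)\le Cx$, so Theorem \ref{main} gives (b), (c) and the last assertion. Suppose now that $H(\infty)=\infty$. Then $\Psi_t(x)/x\to\infty$ as $x\to\infty$, for each $t>0$. So (b) fails, by Corollary \ref{law} with $\Phi(x)=x$.

To disprove (c), let $t_j=(1-2^{-j})T$ and $y_0=1$. Choose inductively $y_{j+1}\ge N_0(y_j)$ such that $\Psi_{t_{j+1}-t_j}(y_{j+1})\ge18y_{j+1}$. Start from $Y_0=1$ and define $(Y,Z)$ on $[t_j,t_{j+1}]$ as follows. On $\{Y_{t_j}=y_j\}$ it is the pair of Lemma \ref{steer} with $y=y_j$ and $N=y_{j+1}$. On $\{Y_{t_j}=0\}$ it is null. By independence $\E Y_{t_{j+1}}\le\frac12\E Y_{t_j}$, so
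$$\Prb(Y_{t_j}\ne0)\le\E Y_{t_j}\le2^{-j}.$$
Thus a.s.\ $(Y,Z)$ vanishes after some $t_j$. With $Y_T=0$, the triple $(Y,Z,0)$ is a non-null solution associated with $(h(|z|),0,0)$. The process $Y$ is a non-negative supermartingale, bounded by $y_j$ on $[0,t_j]$. Hence for every stopping time $\tau$,
$$\E[Y_\tau\ind_{\{Y_\tau>y_j\}}]\le\E Y_{\tau\vee t_j}\le2^{-j}.$$
So $Y$ is of class (D).
\end{proof}

We end with the question raised in \cite[Remark 2.3]{FHT2}. Let $\ln^{(i)}$ be the $i$-th iterate of the logarithm, $e^{(1)}=e$, $e^{(n+1)}=\exp(e^{(n)})$, and
$$\ell_{n,\lambda}(r)=\big(\ln^{(n)}(e^{(n)}+r)\big)^{-\lambda}\prod_{i=1}^{n-1}\big(\ln^{(i)}(e^{(n)}+r)\big)^{-1/2}.$$
By \cite{FHT1,FHT2}, a growth $c|z|\ell_{n,\lambda}(|z|)$ with $\lambda>1/2$ allows a solution of class (D) for all $L^1$ data. This range of $\lambda$ cannot be extended.

\begin{corol}\label{answer}
Let $n\ge1$, $\lambda\in]0,1/2]$ and $c>0$. There is a non-negative $\xi\in L^1$ such that the BSDE
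$$Y_t=\xi+\int_t^Tc|Z_s|\ell_{n,\lambda}(|Z_s|)ds-\int_t^TZ_sdB_s$$
has no solution with $Y\ge0$, and no solution with $Y$ of class (D).
\end{corol}
\begin{proof}
The function $\ell=\ell_{n,\lambda}$ is positive, continuous, non-increasing and slowly varying at infinity. By Karamata's theorem there is $C_1$ such that $r\ell(r)\le\int_0^r\ell(u)du\le C_1r\ell(r)$ for all $r\ge0$. Hence $h(r)=\frac{c}{C_1}\int_0^r\ell(u)du$ is a concave modulus with $h(r)\le cr\ell(r)$. Since $2\lambda\le1$,
$$H(\infty)\ge\frac{c^2}{C_1^2}\int_1^\infty\frac{\ell(r)^2}{r}dr=\infty.$$
Take a law $\mu$ with finite mean and $\int\Psi_Td\mu=\infty$, and let $\xi$ be the variable given by Theorem \ref{nonex} for $\theta=T$. A solution with $Y\ge0$ would solve (\ref{RBSDE}) with $L=0$ and $K=0$, which is impossible. If $Y$ is of class (D), then, the generator being non-negative, localization gives $Y_t\ge\E[\xi|\F_t]\ge0$, and we are back to the first case.
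\end{proof}

\end{document}
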